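\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Cons}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Rems}[Thm]{Remarks}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cK}{\cat{K}}
\newcommand{\cL}{\cat{L}}
\newcommand{\cS}{\cat{S}}
\newcommand{\cG}{\cat{G}}
\newcommand{\cJ}{\cat{J}}
\newcommand{\cP}{\cat{P}}
\newcommand{\isoto}{\buildrel\sim\over\to}
\newcommand{\inv}{^{-1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Mor}{Mor}
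\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Gluing by excision in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Balmer and Favi on gluing morphisms and objects in tensor triangulated categories. Both follow from one lemma, which lifts denominators of fractions along a functor satisfying excision. The Mayer-Vietoris sequence of Picard groups is recovered as an application.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Tensor triangular geometry treats the objects of a tensor triangulated category $\cK$ as if they were complexes of sheaves on a space, the spectrum $\Spc(\cK)$ of~\cite{b05}. Perfect complexes on a scheme and stable module categories of finite groups are the standard examples. In this Introduction, $\cK$ is idempotent complete and strongly closed (that is, rigid), and $T$ is its suspension.

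To a quasi-compact open $U\subset\Spc(\cK)$ with complement $Z$ one attaches a category $\cK(U)$, by dividing out the subcategory $\cK_Z$ of objects supported in $Z$ and then splitting idempotents. A covering $\Spc(\cK)=U_1\cup U_2$ by two such opens thus yields a square
\begin{equation}\label{square-eq}
\vcenter{\xymatrix{
\cK\ar[r]\ar[d]&\cK_1=\cK(U_1)\ar[d]\\
\cK_2=\cK(U_2)\ar[r]&\cK_{12}=\cK(U_1\cap U_2)\,.}}
\end{equation}
It need not be cartesian, because a non-zero morphism can vanish on both opens. The two main results of Balmer and Favi~\cite{bf} say that this is the only defect, and they measure it.

\begin{Thm*}[\textbf{Mayer-Vietoris for morphisms}, see Thm.\,\ref{mor-thm} and Prop.\,\ref{formula-prop}]
Any two objects $a,b\in\cK$ give rise to a long exact sequence
\begin{multline*}
\cdots\to\Mor_{\cK_{12}}(Ta,b)\xrightarrow{\partial}\Mor_{\cK}(a,b)\to\Mor_{\cK_1}(a,b)\oplus\Mor_{\cK_2}(a,b)\\
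\to\Mor_{\cK_{12}}(a,b)\xrightarrow{\partial}\Mor_{\cK}(a,Tb)\to\cdots
\end{multline*}
made of the restrictions, their difference, and the map $\partial$ of~\cite[Constr.\,2.9]{bf}.
\end{Thm*}

\begin{Thm*}[\textbf{Gluing of two objects}, see Thm.\,\ref{obj-thm}]
Let $a_1\in\cK_1$ and $a_2\in\cK_2$, and let $\sigma:a_1\isoto a_2$ be an isomorphism in $\cK_{12}$. Then there are an object $a\in\cK$ and isomorphisms $f_i:a\isoto a_i$ in $\cK_i$ with $\sigma f_1=f_2$. Any two such triples $(a,f_1,f_2)$ are isomorphic.
\end{Thm*}

The proof in~\cite{bf} starts from the theorem of~\cite{b07} that an object with disconnected support decomposes. It goes through a calculus of weak push-outs and two octahedra, and checks exactness by a different argument at each of the three spots.

A more conceptual proof of the first theorem is due to Krause~\cite[\S\S\,2--3]{k23}, see also~\cite[\S\,1]{k26}, and it is the closest to ours. Following Benson, Iyengar and Krause~\cite{bik}, he embeds $\cK$ in the category of cohomological functors, where each thick subcategory has a localization functor, a colocalization functor and a long exact sequence relating them. He proves commutation rules for these functors and concludes, as one does in topology, by the Barratt-Whitehead lemma. That argument does not address the gluing of objects. When $\cK$ has an $\infty$-categorical enhancement, both theorems also follow from the descent theorem of~\cite{hzg}. No enhancement is assumed here.

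\smallbreak

Our proof takes place in the categories of~\eqref{square-eq}. It uses a single property of that square, a form of \emph{excision}: restriction to $U_2$ does not change the morphisms into or out of an object which vanishes on~$U_1$. By completing one morphism to a triangle, we deduce the following.

\begin{Thm*}[\textbf{Lifting of denominators}, see Lem.\,\ref{lift-lem}]
Consider a morphism over $U_2$ between objects of $\cK$, which is invertible over $U_1\cap U_2$. Up to an isomorphism over $U_2$ of its source (or, if one prefers, of its target), it is the restriction of a morphism of $\cK$ which is invertible over~$U_1$.
\end{Thm*}

For morphisms, we keep from Krause's proof the use of the Barratt-Whitehead lemma, but we apply it to a \emph{single distinguished triangle} and pass to fractions afterwards. The lifting lemma identifies the outcome. The functor category, its (co)localization functors and their commutation rules are then not needed. For objects, we lift the denominator of $\sigma$ and then its numerator, and the second lift produces the gluing. There are no weak push-outs, and no octahedra beyond those in Verdier's construction of quotients. The decomposition theorem turns from an input into a consequence (Remark~\ref{dec-rem}). One step is taken over from~\cite{bf} and reproved here: the passage to idempotent completions, by gluing $a_i\oplus Ta_i$ and lifting a projector.

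\smallbreak

We close with the principal application of~\cite{bf}. Write $\Gm(\cK)$ for the automorphism group of the unit $\unit$, and $\Pic(\cK)$ for the group of isomorphism classes of $\otimes$-invertible objects.

\begin{Thm*}[\textbf{Mayer-Vietoris for Picard groups}, see Thm.\,\ref{pic-thm}]
The square~\eqref{square-eq} induces an exact sequence
\begin{multline*}
\cdots\to\Mor_{\cK_{12}}(T\unit,\unit)\xrightarrow{1+\partial}\Gm(\cK)\to\Gm(\cK_1)\oplus\Gm(\cK_2)\to\Gm(\cK_{12})\\
\xrightarrow{\delta}\Pic(\cK)\to\Pic(\cK_1)\oplus\Pic(\cK_2)\to\Pic(\cK_{12})\,.
\end{multline*}
\end{Thm*}

\section{Basics about fractions and supports}

Everything in this section is standard. Triangulated categories are essentially small, and subcategories are full and closed under isomorphism. For an exact functor~$F$, we suppress the isomorphism $FT\cong TF$ from the notation.

\begin{Def}\label{frac-def}
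Let $\cS$ be a triangulated subcategory of a triangulated category~$\cK$. An \emph{$\cS$-isomorphism} is a morphism whose cone lies in~$\cS$. We use the following properties of the Verdier quotient, see~\cite[\S\,II.2]{verd} or~\cite[\S\,2.1]{ne01}.
\begin{enumerate}
\item[(V1)] The $\cS$-isomorphisms are closed under composition. Those with a given target~$a$ form a cofiltered category, whose arrows are the morphisms over~$a$. Dually, those with a given source~$b$ form a filtered category. The rules $f\mapsto fs\inv$ and $f\mapsto t\inv f$ give isomorphisms
$$
\colim_{s:\,a'\to a}\Mor_{\cK}(a',b)\ \cong\ \Mor_{\cK/\cS}(a,b)\ \cong\ \colim_{t:\,b\to b'}\Mor_{\cK}(a,b')\,.
$$
In particular, $f$ vanishes in $\cK/\cS$ if and only if $fs=0$ for some $\cS$-isomorphism~$s$, if and only if $f$ factors through an object of~$\cS$.
\item[(V2)] The functor $\cK\to\cK/\cS$ is the identity on objects and is universal among exact functors killing~$\cS$. If $\cS$ is \emph{thick}, i.e.\ closed under direct summands, then the only morphisms it inverts are the $\cS$-isomorphisms.
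\end{enumerate}
\end{Def}

\begin{Rem}\label{ic-rem}
The idempotent completion $\widetilde{\cK}$ is triangulated, and the full embedding $\cK\hookrightarrow\widetilde{\cK}$ is exact~\cite{basch}. For $a\in\widetilde{\cK}$, the object $a\oplus Ta$ is isomorphic to an object of~$\cK$ (compare~\cite{thom}). Indeed, if $a\oplus a'$ lies in $\cK$, then $a\oplus Ta$ is the cone of its endomorphism $0\oplus\id_{a'}$.
\end{Rem}

\begin{Defs}\label{tt-def}
Let $\cK$ be a \emph{tensor triangulated category}: it carries a symmetric monoidal structure $(\otimes,\unit)$, exact in each variable. The points of $\Spc(\cK)$ are the \emph{primes}, i.e.\ the proper thick $\otimes$-ideals $\cP$ such that $a\otimes b\in\cP$ forces $a\in\cP$ or $b\in\cP$. The sets $\supp(a)=\{\cP\mid a\notin\cP\}$ form a basis of closed subsets. For $Z\subset\Spc(\cK)$, the objects with support in $Z$ form a thick $\otimes$-ideal~$\cK_Z$. We need two facts from~\cite[Prop.\,2.14 and Lem.\,4.2]{b05}.
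\begin{enumerate}
\item[(S1)] The complement of a quasi-compact open is the support of an object.
\item[(S2)] An object lies in all primes containing a thick $\otimes$-ideal $\cJ$ if and only if one of its tensor powers lies in~$\cJ$.
\end{enumerate}
One calls $\cK$ \emph{strongly closed} if it has a bi-exact internal hom and every object $a$ is strongly dualizable, with dual~$Da$. Then $\Mor_{\cK}(a,b)\cong\Mor_{\cK}(\unit,Da\otimes b)$, and the triangle identities make $a$ a retract of $a\otimes Da\otimes a$ and $Da$ a retract of $Da\otimes a\otimes Da$. So $a\otimes a\in\cJ$ implies $a\in\cJ$, and (S2) becomes:
\begin{enumerate}
\item[(S3)] Every thick $\otimes$-ideal is the intersection of the primes containing it.
\end{enumerate}
As in~\cite{bf}, a \emph{Mayer-Vietoris situation} is an idempotent complete, strongly closed~$\cK$ with a covering $\Spc(\cK)=U_1\cup U_2$ by quasi-compact opens. We write $Z_i$ for the complement of $U_i$, so that $Z_1\cap Z_2=\varnothing$.
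\end{Defs}

\begin{Lem}[cf.\ {\cite[\S\,2]{b07}}]\label{supp-lem}
In a Mayer-Vietoris situation:
\begin{enumerate}
\item[(a)] All morphisms between $\cK_{Z_1}$ and $\cK_{Z_2}$, in either direction, are zero.
\item[(b)] The thick subcategory $\cJ$ generated by $\cK_{Z_1}$ and $\cK_{Z_2}$ is $\cK_{Z_1\cup Z_2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $c$ and $d$ have disjoint supports. Every prime contains $c$ or $d$, hence contains the retract $Dc\otimes d$ of $Dc\otimes c\otimes Dc\otimes d$. So $Dc\otimes d=0$ by~(S3), and $\Mor_{\cK}(c,d)=0$.

(b) Clearly $\cJ\subset\cK_{Z_1\cup Z_2}$, and $\cJ$ is a $\otimes$-ideal because each functor $a\otimes-$ is exact and preserves the generators. Write $Z_i=\supp(k_i)$ by~(S1). A prime containing $\cJ$ contains $k_1$ and $k_2$, so it lies outside $Z_1\cup Z_2$, so it contains $\cK_{Z_1\cup Z_2}$. Now use~(S3).
\end{proof}

\bigbreak
\centerline{*\ *\ *}
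\bigbreak

We also recall the diagram chase behind the Mayer-Vietoris sequence in topology.

\begin{Lem}[Barratt-Whitehead~\cite{bw}]\label{bw-lem}
Consider a morphism of long exact sequences of abelian groups, bijective at every $C^n$:
$$
\xymatrix@R=1.8em{
\cdots\ar[r]&C^n\ar[r]^-{i}\ar[d]^-{\varphi}_-{\simeq}&A^n\ar[r]^-{j}\ar[d]^-{\varphi}&B^n\ar[r]^-{d}\ar[d]^-{\varphi}&C^{n+1}\ar[r]\ar[d]^-{\varphi}_-{\simeq}&\cdots\\
\cdots\ar[r]&\bar C^n\ar[r]^-{i}&\bar A^n\ar[r]^-{j}&\bar B^n\ar[r]^-{d}&\bar C^{n+1}\ar[r]&\cdots}
$$
Then, with $\partial=i\,\varphi\inv d$, the following sequence is exact:
$$
\cdots\to A^n\xrightarrow{\smat{j\\ \varphi}}B^n\oplus\bar A^n\xrightarrow{(\varphi\ \ -j)}\bar B^n\xrightarrow{\ \partial\ }A^{n+1}\to\cdots
$$
\end{Lem}

\begin{proof}
Consecutive maps compose to zero since the rows are complexes and the squares commute. If $jx=0$ and $\varphi x=0$, then $x=iz$ and $\varphi z=d\bar y$ for some $z,\bar y$, so $x=\partial\bar y$. If $\varphi y=j\bar x$, then $dy=0$, so $y=jx$ and $\bar x-\varphi x=i\varphi z$ for some $x,z$; thus $x+iz$ maps to $(y,\bar x)$. If $\partial\bar y=0$, then $d\bar y=\varphi dy$ for some $y$, so $\varphi y-\bar y$ is in the image of~$j$.
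\end{proof}

\section{Excision}

Excision is the last theorem of~\cite{bf}. We start from it instead, in a form which does not mention the tensor product. (For related notions in the setting of stable $\infty$-categories, see Tamme~\cite{tamme}.)

\begin{Def}\label{exc-def}
Let $F:\cK\to\cL$ be an exact functor and $\cS\subset\cK$ a thick subcategory. We say that $F$ is \emph{excisive along~$\cS$} if
$$
F:\Mor_{\cK}(x,y)\longrightarrow\Mor_{\cL}(Fx,Fy)
$$
is bijective whenever $x\in\cS$ or $y\in\cS$. Since $F$ is then full on $\cS$, the essential image $F\cS$ is a triangulated subcategory of~$\cL$. We obtain a commutative square
\begin{equation}\label{exc-eq}
\vcenter{\xymatrix{
\cK\ar[r]\ar[d]_-{F}&\cK/\cS\ar[d]^-{F}\\
\cL\ar[r]&\cL/F\cS}}
\end{equation}
and we denote by $\cK_1$, $\cK_2$, $\cK_{12}$ the idempotent completions of $\cK/\cS$, $\cL$, $\cL/F\cS$ respectively. For $a,b\in\cK$, the groups $\Mor_{\cK_i}(a,b)$ and $\Mor_{\cK_{12}}(a,b)$ refer to the images of $a$ and~$b$. They can be computed in~\eqref{exc-eq}, before completion.
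\end{Def}

\begin{Prop}\label{exc-prop}
In a Mayer-Vietoris situation, the quotient functor $F:\cK\to\cL=\cK/\cK_{Z_2}$ is excisive along $\cS=\cK_{Z_1}$, and the idempotent completion of the square~\eqref{exc-eq} is the square~\eqref{square-eq}.
\end{Prop}

\begin{proof}
Let $c\in\cK_{Z_1}$. By Lemma~\ref{supp-lem}\,(a), the functors $\Mor_{\cK}(-,c)$ and $\Mor_{\cK}(c,-)$ vanish on $\cK_{Z_2}$, so they invert $\cK_{Z_2}$-isomorphisms. Hence the first colimit in~(V1) is constant when $b=c$, and the second is constant when $a=c$. This is excision. By~(V2) and Lemma~\ref{supp-lem}\,(b), both $\cL/F\cS$ and $\cK/\cK_{Z_1\cup Z_2}$ are universal for exact functors on $\cK$ killing $\cK_{Z_1}$ and $\cK_{Z_2}$, so they coincide.
\end{proof}

From here to the end of Section~\ref{obj-sect}, we fix a functor $F:\cK\to\cL$, excisive along~$\cS$.

\begin{Lem}[Lifting of denominators]\label{lift-lem}
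Let $a\in\cK$ and $y\in\cL$.
\begin{enumerate}
\item[(a)] For every $F\cS$-isomorphism $w:y\to Fa$, there are an $\cS$-isomorphism $s:a'\to a$ and an isomorphism $v:Fa'\isoto y$ in $\cL$ with $w\circ v=Fs$.
\item[(b)] For every $F\cS$-isomorphism $w:Fa\to y$, there are an $\cS$-isomorphism $t:a\to a'$ and an isomorphism $v:Fa'\isoto y$ in $\cL$ with $w=v\circ Ft$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Choose a distinguished triangle $y\xrightarrow{w}Fa\to Fc\to Ty$ with $c\in\cS$. By excision, its middle morphism is $F\alpha$ for some $\alpha:a\to c$. Complete $\alpha$ to a distinguished triangle in~$\cK$:
\begin{equation}\label{tri-eq}
a'\xrightarrow{\ s\ }a\xrightarrow{\ \alpha\ }c\xrightarrow{\ \gamma\ }Ta'\,.
\end{equation}
Two distinguished triangles on the morphism $F\alpha$ are isomorphic, which provides~$v$:
$$
\xymatrix@R=1.8em{
Fa'\ar[r]^-{Fs}\ar@{-->}[d]_-{v}^-{\simeq}&Fa\ar[r]^-{F\alpha}\ar@{=}[d]&Fc\ar[r]^-{F\gamma}\ar@{=}[d]&TFa'\ar@{-->}[d]^-{Tv}\\
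y\ar[r]^-{w}&Fa\ar[r]^-{F\alpha}&Fc\ar[r]&Ty\,.}
$$
Part (b) is part (a) for the opposite categories, Definition~\ref{exc-def} being self-dual.
\end{proof}

\begin{Cor}\label{colim-cor}
For $a\in\cK$ and $y\in\cL$, the rule $h\mapsto h\circ(Fs)\inv$ gives an isomorphism
$$
\colim_{s:\,a'\to a}\Mor_{\cL}(Fa',y)\ \isoto\ \Mor_{\cL/F\cS}(Fa,y)\,,
$$
where $s$ runs over the $\cS$-isomorphisms of $\cK$ with target~$a$.
\end{Cor}

\begin{proof}
We use (V1) and Lemma~\ref{lift-lem}\,(a). A fraction $hw\inv$ equals $(hv)\circ(Fs)\inv$, whence surjectivity. If $h:Fa'\to y$ vanishes in $\cL/F\cS$, then $hw=0$ for some $F\cS$-isomorphism $w$ with target~$Fa'$. So $h\circ Fs'=hwv=0$ for some $\cS$-isomorphism $s':a''\to a'$, and $h$ becomes zero at the index~$ss'$.
\end{proof}

\section{Mayer-Vietoris for morphisms}\label{mor-sect}

\begin{Cons}\label{partial-cons}
Let $a,b\in\cK$ and let $s:a'\to a$ be an $\cS$-isomorphism, completed to a distinguished triangle~\eqref{tri-eq}. Given $h:Fa'\to Fb$ in $\cL$, excision provides a unique $k:c\to Tb$ in $\cK$ with $Fk=Th\circ F\gamma$. We set
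$$
\partial_s(h):=k\circ\alpha\ \in\ \Mor_{\cK}(a,Tb)\,.
$$
\end{Cons}

\begin{Thm}[Mayer-Vietoris for morphisms]\label{mor-thm}
Let $F$ be excisive along $\cS$ and let $a,b\in\cK$. The formula $\partial\big(h\circ(Fs)\inv\big)=\partial_s(h)$ defines a homomorphism, which fits in a long exact sequence
\begin{multline*}
\cdots\xrightarrow{\partial}\Mor_{\cK}(a,b)\to\Mor_{\cK_1}(a,b)\oplus\Mor_{\cK_2}(a,b)\\
\to\Mor_{\cK_{12}}(a,b)\xrightarrow{\partial}\Mor_{\cK}(a,Tb)\to\cdots
\end{multline*}
whose other maps are $f\mapsto(f,Ff)$ and $(f_1,f_2)\mapsto Ff_1-f_2$.
\end{Thm}

\begin{proof}
Fix $s$. The triangle~\eqref{tri-eq} and its image under $F$ give a morphism of long exact sequences, in which $d$ sends $f$ to $Tf\circ\gamma$, respectively to $Tf\circ F\gamma$:
$$
\xymatrix@C=1.5em@R=1.8em{
\Mor_{\cK}(c,b)\ar[r]\ar[d]^-{\simeq}&\Mor_{\cK}(a,b)\ar[r]\ar[d]&\Mor_{\cK}(a',b)\ar[r]^-{d}\ar[d]&\Mor_{\cK}(c,Tb)\ar[d]^-{\simeq}\\
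\Mor_{\cL}(Fc,Fb)\ar[r]&\Mor_{\cL}(Fa,Fb)\ar[r]&\Mor_{\cL}(Fa',Fb)\ar[r]^-{d}&\Mor_{\cL}(Fc,FTb)\,.}
$$
The marked maps are bijective by excision. Lemma~\ref{bw-lem} yields a long exact sequence
\begin{multline}\label{stage-eq}
\cdots\to\Mor_{\cK}(a,b)\to\Mor_{\cK}(a',b)\oplus\Mor_{\cL}(Fa,Fb)\\
\to\Mor_{\cL}(Fa',Fb)\xrightarrow{\partial_s}\Mor_{\cK}(a,Tb)\to\cdots
\end{multline}

This sequence is functorial in $s$, by precomposition on the terms involving $a'$ and by the identity on the others. Only $\partial_s$ needs checking. Let $(s_0,\alpha_0,\gamma_0)$ be a second triangle of the form~\eqref{tri-eq} and let $r$ satisfy $sr=s_0$. Complete $(r,\id_a)$ to a morphism of triangles by some $\epsilon$, so that $\epsilon\alpha_0=\alpha$ and $\gamma\epsilon=Tr\circ\gamma_0$. For $h$ and $k$ as in Construction~\ref{partial-cons}, we get $F(k\epsilon)=T(h\circ Fr)\circ F\gamma_0$, and therefore
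$$
\partial_{s_0}(h\circ Fr)=k\,\epsilon\,\alpha_0=k\,\alpha=\partial_s(h)\,.
$$
The case $r=\id$ shows that $\partial_s$ does not depend on the chosen triangle.

Now take the colimit of~\eqref{stage-eq} over~$s$. Being filtered, it preserves exactness and leaves the constant terms unchanged. It turns $\Mor_{\cK}(a',b)$ into $\Mor_{\cK_1}(a,b)$ by~(V1), and $\Mor_{\cL}(Fa',Fb)$ into $\Mor_{\cK_{12}}(a,b)$ by Corollary~\ref{colim-cor}.
\end{proof}

\begin{Rem}\label{shift-rem}
To continue the sequence to the left as in the Introduction, apply the theorem to the pair $(Ta,b)$ and identify morphisms $Ta\to Tb$ with morphisms $a\to b$. The resulting map $\Mor_{\cK_{12}}(Ta,b)\to\Mor_{\cK}(a,b)$ is again called~$\partial$.
\end{Rem}

The next statement shows that the formula of~\cite[Constr.\,2.9]{bf} computes our~$\partial$. In particular, that formula is independent of all choices.

\begin{Prop}\label{formula-prop}
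In a Mayer-Vietoris situation, let $f:x\to b$ be a morphism of $\cK$ and let
$$
x\xrightarrow{\ u\ }a\xrightarrow{\smat{\alpha_1\\ \alpha_2}}c_1\oplus c_2\xrightarrow{(\gamma_1\ \gamma_2)}Tx
$$
be distinguished, with $c_i\in\cK_{Z_i}$. Then $\partial(fu\inv)=Tf\circ\gamma_1\circ\alpha_1$.
\end{Prop}

\begin{proof}
As $Fc_2=0$, the triangle $(Fu,F\alpha_1,F\gamma_1)$ is distinguished in~$\cL$. The proof of Lemma~\ref{lift-lem}\,(a), with $\alpha=\alpha_1$, gives $Fu\circ v=Fs$ and $Tv\circ F\gamma=F\gamma_1$. So $fu\inv=h\circ(Fs)\inv$ with $h=Ff\circ v$, and Construction~\ref{partial-cons} produces $k=Tf\circ\gamma_1$.
\end{proof}

\section{Gluing objects}\label{obj-sect}

\begin{Def}\label{glue-def}
A \emph{gluing datum} is a triple $A=(a_1,a_2,\sigma)$ with $a_i\in\cK_i$ and $\sigma:Fa_1\isoto a_2$ in $\cK_{12}$. A morphism $A\to A'$ is a pair of morphisms $f_i:a_i\to a_i'$ in $\cK_i$ with $\sigma'\circ Ff_1=f_2\circ\sigma$. This defines an additive category $\cG$ and an additive functor
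$$
R:\cK\to\cG\,,\qquad a\mapsto(a,Fa,\id)\,.
$$
A \emph{gluing} of $A$ is an object $a\in\cK$ with an isomorphism $\theta=(f_1,f_2):Ra\isoto A$. Two gluings $(a,\theta)$ and $(a',\theta')$ are \emph{isomorphic} if $\theta'\circ Rf=\theta$ for some isomorphism $f:a\isoto a'$.
\end{Def}

\begin{Lem}\label{R-lem}
The functor $R$ is full. A composite of two morphisms killed by $R$ is zero. If $Rf$ is invertible, then so is~$f$.
\end{Lem}

\begin{proof}
Fullness is exactness at the direct sum in Theorem~\ref{mor-thm}. Let $f:a\to b$ and $g:b\to b'$ be killed by~$R$. By~(V1), $f$ factors through some $\beta:c\to b$ with $c\in\cS$. As $F(g\beta)=0$, excision gives $g\beta=0$, so $gf=0$. Finally, if $Rf$ is invertible, write its inverse as~$Rg$. Then $fg$ and $gf$ differ from the identity by square-zero endomorphisms, so both are invertible.
\end{proof}

\begin{Lem}\label{obj-lem}
If $\cK$ is idempotent complete, every gluing datum $(a_1,a_2,\sigma)$ with $a_1\in\cK/\cS$ and $a_2\in\cL$ has a gluing.
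\end{Lem}

\begin{proof}
Note that $F\cS$ is thick: a direct summand of $Fc$ with $c\in\cS$ is the image of $Fe$ for an idempotent $e$ of~$c$, so it is isomorphic to $F(\Img e)$, and $\Img e\in\cS$.

By Corollary~\ref{colim-cor}, $\sigma=h\circ(Fs)\inv$ for an $\cS$-isomorphism $s:a'\to a_1$ and a morphism $h:Fa'\to a_2$ of~$\cL$. Since $\sigma$ is invertible, $h$ is an $F\cS$-isomorphism by~(V2). By Lemma~\ref{lift-lem}\,(b), $h=v\circ Ft$ for an $\cS$-isomorphism $t:a'\to a$ and an isomorphism $v:Fa\isoto a_2$ of~$\cL$. Then $\sigma\circ F(st\inv)=v$, so $a$ is a gluing, with $f_1=st\inv$ and $f_2=v$.
\end{proof}

\begin{Thm}[Gluing of two objects]\label{obj-thm}
Let $F:\cK\to\cL$ be excisive along $\cS$, with $\cK$ idempotent complete. Then every gluing datum has a gluing, unique up to isomorphism.
\end{Thm}

\begin{proof}
We reduce to Lemma~\ref{obj-lem} by the device of~\cite[Thm.\,3.3]{bf}. A datum $A=(a_1,a_2,\sigma)$ is a direct summand of $(a_1\oplus Ta_1,\,a_2\oplus Ta_2,\,\sigma\oplus T\sigma)$. By Remark~\ref{ic-rem} and Lemma~\ref{obj-lem}, the latter is isomorphic to $Rb$ for some $b\in\cK$. As $R$ is full, the projector of $Rb$ onto $A$ is $R\pi$ for some $\pi:b\to b$. Then $R$ kills $\pi-\pi^2$, so $(\pi-\pi^2)^2=0$ by Lemma~\ref{R-lem}. For $e=3\pi^2-2\pi^3$ we have $Re=R\pi$ and
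$$
e-e^2=(\pi-\pi^2)^2(3-2\pi)(1+2\pi)=0\,.
$$
The object $a=\Img e$ of $\cK$ satisfies $Ra\cong\Img(R\pi)\cong A$.

Given two gluings $(a,\theta)$ and $(a',\theta')$, Lemma~\ref{R-lem} lifts $(\theta')\inv\theta$ to an isomorphism $a\isoto a'$.
\end{proof}

In view of Proposition~\ref{exc-prop}, the first two theorems of the Introduction are now proved.

\begin{Rem}\label{dec-rem}
In a Mayer-Vietoris situation, an object $c\in\cK_{Z_1\cup Z_2}$ vanishes in $\cK_{12}$, so $Rc\cong(0,Fc,0)\oplus(c,0,0)$. Gluing the two summands gives objects $c_1\in\cK_{Z_1}$ and $c_2\in\cK_{Z_2}$, and uniqueness gives $c\cong c_1\oplus c_2$. This is the decomposition theorem~\cite[Thm.\,2.11]{b07}. It shows that Proposition~\ref{formula-prop} applies to every fraction over $U_1\cap U_2$.
\end{Rem}

\begin{Rems}
The known extensions of the two theorems require no new argument.
\begin{enumerate}
\item The $U_i$ may be arbitrary intersections of quasi-compact opens, as in~\cite[Rem.\,2.2]{bf}. In Lemma~\ref{supp-lem}\,(b), replace $k_i$ by a family of objects whose supports have union~$Z_i$.
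\item Let $\cS_1$ and $\cS_2$ be thick subcategories of any triangulated category $\cK$, with no non-zero morphisms between them in either direction. By the proof of Proposition~\ref{exc-prop}, $\cK\to\cK/\cS_2$ is excisive along~$\cS_1$. This covers the formal Mayer-Vietoris covers of the published version of~\cite{bf}.
\item Krause's sequence~\cite[Thm.\,1]{k23} only assumes that morphisms between $\cS_1$ and $\cS_2$ factor through $\cS_1\cap\cS_2$. By~(V1), the images of $\cS_1$ and $\cS_2$ in $\cK/(\cS_1\cap\cS_2)$ are then as in~(2), so Theorem~\ref{mor-thm} gives that sequence too.
\end{enumerate}
\end{Rems}

\section{Picard groups}

We return to a Mayer-Vietoris situation. The functors in~\eqref{square-eq} are symmetric monoidal. Hence $\cG$ is symmetric monoidal under the componentwise product, and so is the functor~$R$.

\begin{Thm}[{\cite[Thm.\,4.6]{bf}}]\label{pic-thm}
For $\sigma\in\Gm(\cK_{12})$, let $\delta(\sigma)$ be the class of a gluing of $(\unit,\unit,\sigma)$. Then
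\begin{multline*}
\cdots\to\Mor_{\cK_{12}}(T\unit,\unit)\xrightarrow{1+\partial}\Gm(\cK)\to\Gm(\cK_1)\oplus\Gm(\cK_2)\to\Gm(\cK_{12})\\
\xrightarrow{\delta}\Pic(\cK)\to\Pic(\cK_1)\oplus\Pic(\cK_2)\to\Pic(\cK_{12})
\end{multline*}
is an exact sequence of abelian groups. It continues to the left as in Remark~\ref{shift-rem}, and the unnamed maps are restrictions and their quotients.
\end{Thm}

\begin{proof}
By Lemma~\ref{R-lem} and Theorem~\ref{obj-thm}, $R$ induces an isomorphism between the monoids of isomorphism classes of $\cK$ and of~$\cG$. So we may replace $\Pic(\cK)$ by $\Pic(\cG)$. Since $(\unit,\unit,\sigma)\otimes(\unit,\unit,\tau)\cong(\unit,\unit,\sigma\tau)$, the map $\delta$ lands in this group and is a homomorphism.

\smallbreak
\noindent\textit{Exactness up to $\Gm(\cK_1)\oplus\Gm(\cK_2)$}: By Theorem~\ref{mor-thm} and Lemma~\ref{R-lem}, the ring homomorphism $\Mor_{\cK}(\unit,\unit)\to\Mor_{\cG}(R\unit,R\unit)$ is onto, with kernel the square-zero ideal $\Img\partial$. So $1+\partial$ is a homomorphism with the same kernel as~$\partial$, and $\Gm(\cK)$ maps onto the automorphism group of $R\unit$, with kernel $1+\Img\partial$. An automorphism of $R\unit$ is precisely a pair of units which agree in~$\cK_{12}$.

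\smallbreak
\noindent\textit{Exactness at $\Gm(\cK_{12})$}: An isomorphism $R\unit\isoto(\unit,\unit,\sigma)$ is a pair of units $f_i\in\Gm(\cK_i)$ with $\sigma=f_2f_1\inv$ in~$\cK_{12}$.

\smallbreak
\noindent\textit{Exactness at $\Pic(\cK)$}: A datum is isomorphic to some $(\unit,\unit,\sigma)$ if and only if both its components are isomorphic to~$\unit$.

\smallbreak
\noindent\textit{Exactness at $\Pic(\cK_1)\oplus\Pic(\cK_2)$}: The components of a datum are isomorphic in $\cK_{12}$. Conversely, let $a_i\in\cK_i$ be invertible objects which are isomorphic in $\cK_{12}$, say by~$\sigma$. Their inverses $a_i'$ are isomorphic there too, say by~$\sigma'$. The product $(a_1,a_2,\sigma)\otimes(a_1',a_2',\sigma')$ is isomorphic to some $(\unit,\unit,\tau)$, which is invertible. Hence $(a_1,a_2,\sigma)$ is invertible.
\end{proof}

\end{document}
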